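\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\Om}{\Omega}
\newcommand{\bOm}{\overline{\Omega}}
\DeclareMathOperator{\dv}{div}

\title[A fourth order mean field equation]{A short proof of quantization for the fourth order mean field equation with Dirichlet boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Robert and Wei on unbounded sequences of solutions of
\[
\Delta^2u=\rho\frac{e^u}{\int_\Om e^u\,dx}\ \text{ in }\Om\subset\R^4,\qquad u=\partial_\nu u=0\ \text{ on }\partial\Om,
\]
with $0<\rho\le C$. The proof works directly with the limit of the right-hand sides as measures. It needs no rescaling of solutions, no classification of entire solutions, and no pointwise bound for the Green function near the boundary diagonal.
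\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the loss of compactness in the problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
\Delta^2u=\rho\,\dfrac{e^u}{\int_\Om e^u\,dx}&\text{in }\Om,\\[2mm]
u=\partial_\nu u=0&\text{on }\partial\Om,
\end{array}\right.
\end{equation}
on a smooth bounded domain $\Om\subset\R^4$, with $\rho>0$. For the planar model, where $\Delta^2$ is replaced by $-\Delta$, unbounded sequences of solutions with bounded $\rho$ are known to have two properties (Brezis--Merle \cite{bm}, Li--Shafrir \cite{ls}, Nagasaki--Suzuki \cite{ns}, Ma--Wei \cite{mw}):

\medskip
(P1) blow-up takes place away from the boundary;

\smallskip
(P2) every blow-up point carries the mass $8\pi$, and the positions of these points satisfy a balancing condition given by the Green function.

\medskip\noindent
The fourth order versions under the Navier condition $u=\Delta u=0$, where a maximum principle is available, are due to Wei \cite{w} and Lin--Wei \cite{lw}. Problem \eqref{eq} was settled by Robert and Wei \cite{rw}. To state their result, let $G$ be the Green function,
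\[
\Delta_x^2G(\cdot,y)=\delta_y\ \text{ in }\Om,\qquad G(\cdot,y)=\partial_\nu G(\cdot,y)=0\ \text{ on }\partial\Om,
\]
and write
\[
G(x,y)=\Gamma(x-y)+R(x,y),\qquad \Gamma(x)=\frac1{8\pi^2}\log\frac1{|x|}.
\]

\begin{theorem}[Robert--Wei]\label{main}
Let $(u_k,\rho_k)$ solve \eqref{eq}, with $0<\rho_k\le C$ and $\max_\Om u_k\to+\infty$. Then there are an integer $m\ge1$ and a set $S=\{x_1,\dots,x_m\}$ of $m$ distinct points of $\Om$ such that, along a subsequence,

\smallskip
{\rm(a)} $\rho_k\to64\pi^2m$;

\smallskip
{\rm(b)} $u_k$ blows up exactly at the points of $S$, and
\[
u_k\to64\pi^2\sum_{j=1}^mG(\cdot,x_j)\quad\text{in }C^\infty_{loc}(\bOm\setminus S).
\]
Moreover,
\begin{equation}\label{loc}
\nabla_xR(x_j,x_j)+\sum_{l\ne j}\nabla_xG(x_j,x_l)=0\qquad(1\le j\le m).
\end{equation}
\end{theorem}

The obstacle is that $G$ may change sign, so that comparison arguments are not available. The proof in \cite{rw} extracts bubbles one at a time by rescaling, identifies them by Lin's classification \cite{lin}, and derives weighted pointwise estimates for $u_k$ and its derivatives. It also uses Krasovski\u{\i}'s estimates of $G$ \cite{kr} and Robert's concentration-compactness theorem \cite{r}, and it refers to earlier papers for the value of the masses and for \eqref{loc}. The same approach underlies the polyharmonic extension of Martinazzi--Petrache \cite{mp} and the a priori bounds of Mancini--Romani \cite{mr}.

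\medskip\noindent
Our purpose is to prove Theorem \ref{main} without any of these tools. We use only linear elliptic regularity and the inequalities of Hardy and Adams. An energy estimate shows that $G(\cdot,y)$ is exponentially integrable, uniformly in $y$. This gives a regularity lemma for small mass, which we apply twice: to $u_k$, and then to its limit near the boundary. A Pohozaev identity centered at a point outside $\Om$ then rules out boundary concentration, because its boundary term has a sign. Finally, a single identity for the limit measure gives both the masses and \eqref{loc}. The argument does not describe the profile of $u_k$ at the scale of concentration, which \cite{rw} obtains along the way but which is not part of the theorem.

\medskip\noindent
Several ideas come from earlier work. The use of the limit measure and of Jensen's inequality is that of Brezis--Merle \cite{bm}. Esposito--Morlando \cite{em} carried this scheme up to the boundary for the $N$-Laplacian, using the comparison principle and no classification result. Excluding boundary blow-up by a local Pohozaev identity is an idea of Robert and Wei, who choose a center depending on $u_k$ so as to cancel the boundary term. Our last step is the symmetrization method of Ohtsuka--Suzuki \cite{os}; see Hyder \cite[Lemma 3.5]{h} for a higher order version. The statement of Lemma \ref{green} below is known: do \'O, Sani and Silva \cite{dss} deduce it from the pointwise estimates of Mayboroda--Maz'ya \cite{mm}. We prove it directly. The device of cutting off the fundamental solution at the distance to the boundary, and estimating the remainder in energy, is borrowed from the work of Mayboroda and Maz'ya.

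\medskip\noindent
Section 2 contains three lemmas, and Section 3 the proof of Theorem \ref{main}.

\medskip\noindent{\bf Notation:} We write $d(x)=\operatorname{dist}(x,\partial\Om)$, $\nu$ for the outer unit normal, $B_r=B_r(0)$, and $\nabla_x$ for the gradient in the first variable. For a finite measure $\sigma$ on $\Om$ we set $G\sigma=\int_\Om G(\cdot,y)\,d\sigma(y)$, and we identify a function $f$ with the measure $f\,dx$. The letter $C$ stands for positive constants that may vary. We pass to subsequences without relabeling.

\section{Some preliminaries}

We take the following classical facts for granted.

\smallskip
(F1) \emph{Elliptic regularity} (\cite{adn}, \cite[Chapter 2]{ggs}). For $l\ge0$ and $1<p<\infty$, the solution operator $f\mapsto Gf$ of the Dirichlet problem is bounded from $W^{l,p}(\Om)$ to $W^{l+4,p}(\Om)$. Also, if $a\in\bOm$, $0<t<s$, and $v\in C^\infty(\bOm\cap B_s(a))$ is biharmonic with $v=\partial_\nu v=0$ on $\partial\Om\cap B_s(a)$, then
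\[
\|v\|_{C^l(\bOm\cap B_t(a))}\le C(l,a,s,t)\,\|v\|_{L^2(\Om\cap B_s(a))}.
\]

(F2) \emph{Hardy's inequality} (\cite[Section 1.4.4]{g}). For all $w\in H_0^2(\Om)$, we have $\|d^{-2}w\|_2\le C\|\Delta w\|_2$.

\smallskip
(F3) \emph{Adams' inequality} (\cite{a}). If $w\in H^2_0(\Om)$ and $\|\Delta w\|_2\le1$, then $\int_\Om e^{32\pi^2w^2}dx\le C$. Hence, for each $t>0$, the integral $\int_\Om e^{t|w|}dx$ is bounded on bounded subsets of $H_0^2(\Om)$.

\smallskip\noindent
By (F1) and (F3), solutions of \eqref{eq} in $H_0^2(\Om)$ are smooth on $\bOm$. Recall also that $G$ is symmetric. Since $R(\cdot,y)$ is biharmonic with boundary data depending smoothly on $y\in\Om$, the function $R$ is smooth on $\bOm\times\Om$, and by symmetry on $\Om\times\bOm$.

The first lemma is the only estimate of $G$ that we need.

\begin{lemma}\label{green}
For $0<\beta<32\pi^2$, we have
\[
\sup_{y\in\Om}\int_\Om e^{\beta|G(x,y)|}\,dx<\infty.
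\]
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(B_{1/2})$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Then $K=\chi\Gamma$ satisfies $\Delta^2K=\delta_0-\psi$ with $\psi\in C_c^\infty(B_{1/2})$. For $y\in\Om$, set
\[
K_y(x)=K\Big(\frac{x-y}{d(y)}\Big),\qquad \psi_y(x)=\frac1{d(y)^4}\,\psi\Big(\frac{x-y}{d(y)}\Big),\qquad w_y=G(\cdot,y)-K_y.
\]
Then $w_y\in C^\infty(\bOm)\cap H^2_0(\Om)$ and $\Delta^2w_y=\psi_y$. On the support of $\psi_y$ we have $d\le2d(y)$, so $\|d^2\psi_y\|_2\le4\|\psi\|_2$. By (F2),
\[
\|\Delta w_y\|_2^2=\int_\Om\psi_yw_y\,dx\le\|d^2\psi_y\|_2\,\|d^{-2}w_y\|_2\le C\|\Delta w_y\|_2 .
\]
Thus $w_y$ is bounded in $H_0^2(\Om)$ independently of $y$, and by (F3), $e^{|w_y|}$ is bounded in every $L^q(\Om)$, $q<\infty$. On the other hand, with $D=\operatorname{diam}\Om$,
\[
e^{\beta|K_y(x)|}\le\Big(\frac D{|x-y|}\Big)^{\beta/8\pi^2}.
\]
Since $\beta/8\pi^2<4$, this is bounded in $L^p(\Om)$ for some $p>1$. H\"older's inequality concludes the proof.
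\end{proof}

In particular $G(\cdot,y)$ is bounded in $L^2(\Om)$, and $\|G\sigma\|_1\le C\sigma(\Om)$ for $\sigma\ge0$. Next comes regularity under a small mass condition. We state it for measures, so that it applies to limits of solutions as well.

\begin{lemma}\label{small}
Let $a\in\bOm$, $r>0$, $\Lambda>0$ and $0<M<32\pi^2$. Let $\sigma\ge0$ be a measure on $\Om$ with $\sigma(\Om)\le\Lambda$, and let $v=G\sigma$. Suppose that, for some $\lambda\in[0,\Lambda]$,
\[
\sigma=\lambda e^v\,dx\ \text{ on }\Om\cap B_{2r}(a),\qquad\sigma(\Om\cap B_{2r}(a))\le M.
\]
Then $v$ is smooth on $\bOm\cap B_r(a)$, and $\|v\|_{C^l(\bOm\cap B_r(a))}\le C(l,a,r,M,\Lambda)$ for every $l\geq0$.
\end{lemma}

\begin{proof}
Put $U_s=\bOm\cap B_s(a)$. Given $0<t<s\le2r$, take $\zeta\in C_c^\infty(B_s(a))$ with $0\le\zeta\le1$ and $\zeta=1$ near $\overline{B_t(a)}$, and write
\[
v=G\tau+G(\sigma-\tau),\qquad\tau=\zeta\sigma.
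\]
By Lemma \ref{green} and the local estimate in (F1), $G(\cdot,y)$ is bounded in $C^l(U_t)$ uniformly for $y$ in the support of $1-\zeta$. Hence $G(\sigma-\tau)$ is bounded in $C^l(U_t)$ for every $l$.

Choose $p>1$ with $pM<32\pi^2$. If $\tau\ne0$, Jensen's inequality and Lemma \ref{green} give
\[
\int_\Om e^{p|G\tau|}\,dx\le\int_\Om\int_\Om e^{pM|G(x,y)|}\,dx\,\frac{d\tau(y)}{\tau(\Om)}\le C,
\]
and if $\tau=0$ the bound is trivial. So $e^v$ is bounded in $L^p(U_t)$ for every $t<2r$.

We now bootstrap, using the same splitting with $s<2r$. As $\tau=\zeta\lambda e^v$ is bounded in $L^p(\Om)$, $G\tau$ is bounded in $W^{4,p}(\Om)\subset C^0(\bOm)$, and so $v$ is bounded in $C^0(U_t)$. If $v$ is bounded in $C^l(U_s)$, then $G\tau$ is bounded in $W^{l+4,5}(\Om)\subset C^{l+3}(\bOm)$, and so $v$ is bounded in $C^{l+3}(U_t)$. The lemma follows by induction.
\end{proof}

The third lemma is a Pohozaev identity. For a vector field $X\in C_c^\infty(\R^4;\R^4)$, let
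\[
Q_X(u)=\Delta u\,\Big(\frac12(\dv X)\,\Delta u-2\sum_{i,j}\partial_iX_j\,\partial_{ij}u-\Delta X\cdot\nabla u\Big).
\]
Note that $Q_X(u)=0$ on any open set where $X(x)=x-y$ for a fixed $y$.

\begin{lemma}\label{poho}
Let $u\in C^\infty(\bOm)$ satisfy $\Delta^2u=\lambda e^u$ in $\Om$ and $u=\partial_\nu u=0$ on $\partial\Om$. Then
\[
\lambda\int_\Om(e^u-1)\dv X\,dx=\frac12\int_{\partial\Om}(\Delta u)^2\,X\cdot\nu\,dS+\int_\Om Q_X(u)\,dx.
\]
\end{lemma}

\begin{proof}
Let $\phi=X\cdot\nabla u$. On $\partial\Om$ we have $\nabla u=0$, hence $D^2u=(\Delta u)\,\nu\otimes\nu$. It follows that $\phi=0$ and $\partial_\nu\phi=(\Delta u)\,X\cdot\nu$ there. Multiplying the equation by $\phi$ and integrating by parts, we get
\[
-\lambda\int_\Om(e^u-1)\dv X\,dx=\int_\Om\Delta u\,\Delta\phi\,dx-\int_{\partial\Om}(\Delta u)^2\,X\cdot\nu\,dS.
\]
Since $\Delta\phi=X\cdot\nabla\Delta u+2\sum_{i,j}\partial_iX_j\,\partial_{ij}u+\Delta X\cdot\nabla u$, we have
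\[
\Delta u\,\Delta\phi=\frac12\dv\big((\Delta u)^2X\big)-Q_X(u),
\]
and the divergence theorem gives the result.
\end{proof}

\section{Proof of Theorem \ref{main}}

Set
\[
\lambda_k=\frac{\rho_k}{\int_\Om e^{u_k}\,dx},\qquad\mu_k=\lambda_ke^{u_k}\,dx,
\]
so that $u_k=G\mu_k$ and $\mu_k(\Om)=\rho_k\le C$. By Lemma \ref{green}, $\|u_k\|_1\le C$. Jensen's inequality then gives $\int_\Om e^{u_k}dx\ge1/C$, so $(\lambda_k)$ is bounded. We may therefore assume that $\lambda_k\to\lambda\ge0$ and that $\mu_k\rightharpoonup\mu$ weakly as measures on the compact set $\bOm$. Define
\[
u=G(\mu|_\Om),\qquad S=\{a\in\bOm:\ \mu(\{a\})\ge32\pi^2\}.
\]
The set $S$ is finite, say $S=\{x_1,\dots,x_m\}$, and we put $\gamma_j=\mu(\{x_j\})$. The proof consists of four claims.

\medskip\noindent{\bf Claim 1:} We have $u_k\to u$ in $C^\infty_{loc}(\bOm\setminus S)$, $m\ge1$, and
\begin{equation}\label{mu}
\mu=\lambda e^u\,dx+\sum_{j=1}^m\gamma_j\delta_{x_j}.
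\end{equation}

\begin{proof}
If $\varphi\in C_c^\infty(\Om)$, then $G\varphi$ is continuous on $\bOm$ and vanishes on $\partial\Om$. By the symmetry of $G$,
\[
\int_\Om u_k\varphi\,dx=\int_{\bOm}G\varphi\,d\mu_k\longrightarrow\int_{\bOm}G\varphi\,d\mu=\int_\Om G\varphi\,d\mu=\int_\Om u\varphi\,dx.
\]
So $u_k\to u$ in the sense of distributions. If $a\in\bOm\setminus S$, choose $r>0$ and $M$ with $\mu(\bOm\cap\overline{B_{2r}(a)})<M<32\pi^2$. For large $k$ we have $\mu_k(\Om\cap B_{2r}(a))\le M$, and Lemma \ref{small} bounds $u_k$ in $C^l(\bOm\cap B_r(a))$ for every $l$. The convergence now follows from Ascoli's theorem, and it implies \eqref{mu}. Since $\max_\Om u_k\to+\infty$, the set $S$ is not empty.
\end{proof}

\medskip\noindent{\bf Claim 2:} $S\cap\partial\Om=\emptyset$.

\begin{proof}
Suppose that $x_j\in\partial\Om$, and translate so that $x_j=0$. The atom at $0$ is not part of $\mu|_\Om$. Thus, by \eqref{mu}, on $\Om\cap B_{2r_0}$ with $r_0$ small, the measure $\mu|_\Om$ equals $\lambda e^u\,dx$ and has mass less than $32\pi^2$. Lemma \ref{small}, applied to $\sigma=\mu|_\Om$, shows that
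\begin{equation}\label{reg}
\|u\|_{C^2(\bOm\cap B_{r_0})}<\infty.
\end{equation}

Fix $\eta\in C_c^\infty(B_2)$ with $\eta\ge0$ and $\eta=1$ on $B_1$. For $0<r<r_0/2$ so small that $\overline{B_{2r}}\cap S=\{0\}$, let
\[
X(x)=\eta(x/r)\,\big(x-r\nu(0)\big).
\]
Then $|DX|\le C$ and $|\Delta X|\le C/r$, with $C$ independent of $r$. For $x\in\partial\Om\cap B_{2r}$ we have $x\cdot\nu(x)=O(r^2)$ and $\nu(0)\cdot\nu(x)=1+O(r)$, whence
\[
\big(x-r\nu(0)\big)\cdot\nu(x)=-r+O(r^2).
\]
So $X\cdot\nu\le0$ on $\partial\Om$ when $r$ is small. Moreover, $Q_X(u_k)$ vanishes outside $A_r=\Om\cap(B_{2r}\setminus B_r)$. Lemma \ref{poho} therefore yields
\[
\int_{\bOm}\dv X\,d\mu_k-\lambda_k\int_\Om\dv X\,dx\le\int_{A_r}Q_X(u_k)\,dx.
\]
Let $k\to\infty$, using Claim 1 and $\dv X(0)=4$. With \eqref{reg}, we obtain
\[
4\gamma_j\le\int_{A_r}Q_X(u)\,dx-\lambda\int_\Om(e^u-1)\dv X\,dx\le Cr^3.
\]
For small $r$ this contradicts $\gamma_j\ge32\pi^2$.
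\end{proof}

\medskip\noindent{\bf Claim 3:} $\lambda=0$. Consequently,
\[
\mu=\sum_{j=1}^m\gamma_j\delta_{x_j},\qquad u=\sum_{j=1}^m\gamma_jG(\cdot,x_j).
\]

\begin{proof}
By Claim 2, $x_1\in\Om$. For $x$ in a small ball around $x_1$ and all $y\in\Om$, we have $|R(x,y)|\le C$ and $\Gamma(x-y)\ge-C$. Since $\mu\geq0$ and $\gamma_1\ge32\pi^2$, it follows that in this ball
\[
u(x)\ge\gamma_1\Gamma(x-x_1)-C\ge4\log\frac1{|x-x_1|}-C.
\]
Thus $e^u$ is not integrable. As $\mu$ is finite, \eqref{mu} forces $\lambda=0$.
\end{proof}

\medskip\noindent{\bf Claim 4:} $\gamma_j=64\pi^2$ for every $j$, and \eqref{loc} holds.

\begin{proof}
Let $X\in C_c^\infty(\Om;\R^4)$. Since $\nabla e^{u_k}=e^{u_k}\nabla u_k$ and $u_k=G\mu_k$,
\[
\int\dv X\,d\mu_k=-\int X\cdot\nabla u_k\,d\mu_k=-\iint X(x)\cdot\nabla_xG(x,y)\,d\mu_k(x)\,d\mu_k(y).
\]
The function $\nabla\Gamma(z)=-z/(8\pi^2|z|^2)$ is odd. Symmetrizing its contribution in $x$ and $y$, we find
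\begin{equation}\label{sym}
\int\dv X\,d\mu_k=\iint H(x,y)\,d\mu_k(x)\,d\mu_k(y),
\end{equation}
where
\[
H(x,y)=\frac{\big(X(x)-X(y)\big)\cdot(x-y)}{16\pi^2|x-y|^2}-X(x)\cdot\nabla_xR(x,y).
\]

Fix $j$, $t\in\R$ and $\xi\in\R^4$. Choose $X$ equal to $t(x-x_j)+\xi$ near $x_j$ and to $0$ near the other points of $S$. The first term of $H$ is bounded, and continuous off the diagonal. It equals $t/16\pi^2$ near $(x_j,x_j)$, and $0$ near $(x_l,x_l)$ for $l\ne j$. The second term is continuous on $\bOm\times\bOm$. Hence, after being defined on the diagonal, which is $\mu_k\otimes\mu_k$-null, $H$ is bounded and is continuous at each point of $S\times S$. By Claim 3, $\mu_k\otimes\mu_k$ converges weakly to the measure $\mu\otimes\mu$, which is carried by $S\times S$. We may thus pass to the limit in \eqref{sym}. For $l\ne j$,
\[
H(x_j,x_l)+H(x_l,x_j)=-\xi\cdot\nabla_xG(x_j,x_l),
\]
and $H$ vanishes at the pairs in $S\times S$ that do not involve $x_j$. So the limit reads
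\[
4t\gamma_j=\frac{t\gamma_j^2}{16\pi^2}-\gamma_j\,\xi\cdot\Big(\gamma_j\nabla_xR(x_j,x_j)+\sum_{l\ne j}\gamma_l\nabla_xG(x_j,x_l)\Big).
\]
Taking $t=1$ and $\xi=0$ gives $\gamma_j=64\pi^2$, for every $j$. Taking $t=0$ and $\xi$ arbitrary then gives \eqref{loc}.
\end{proof}

\medskip\noindent
By Claims 3 and 4, $\rho_k=\mu_k(\bOm)\to\mu(\bOm)=64\pi^2m$, which is (a). Claims 1--4 give $S\subset\Om$, the convergence in (b), and \eqref{loc}. Finally, $\lambda_k\to0$ while $\mu(\{x_j\})>0$, so the supremum of $u_k$ over any neighborhood of $x_j$ tends to $+\infty$. This completes the proof of Theorem \ref{main}. \qed

\end{document}
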